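\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Div}{div}

\title[Lifting after alterations]{Lifting modulo $p^2$ and formal lifting after alterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$, we construct a smooth projective surface over $\F_p$ such that no smooth proper variety dominating it lifts to $W_2(k)$, or to a formal scheme over any finite extension of $W(k)$. This strengthens a theorem of van Dobben de Bruyn, which excludes algebraic lifts to characteristic zero. The first obstruction is a Castelnuovo--de Franchis theorem that we derive from total $p$-differentials. The second lies in the crystalline cohomology ring. In the opposite direction, we show that van Dobben de Bruyn's surfaces have alterations lifting modulo arbitrarily high powers of $p$ once ramification is allowed.
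\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$. Deligne and Illusie \cite{DI} showed that a smooth projective $k$-variety of dimension less than $p$ satisfies Kodaira vanishing and Hodge--de Rham degeneration as soon as it lifts to $W_2(k)$. Such a lift also yields Bogomolov's inequality for Higgs sheaves of rank at most $p$ \cite{Langer}. It is the input for the total $p$-differentials of Dupuy, Katz, Rabinoff and Zureick-Brown \cite{DKRZ}, with their Kodaira--Spencer class and Gauss--Manin homomorphism. Lifts need not exist. However, Serre's first non-liftable variety \cite{Serre} is a quotient of a liftable one, and the examples of Achinger and Zdanowicz \cite{AZ} are rational. One may therefore hope that the failure to lift, like a singularity, can always be removed by an alteration.

For algebraic lifts to characteristic zero, this hope was refuted by van Dobben de Bruyn \cite{vDdB}. He found a surface over $\overline{\F}_p$ that is not dominated by the special fiber of any smooth proper scheme over a discrete valuation ring of characteristic zero. His proof applies the Siu--Beauville theorem to the generic fiber, so it needs a generic fiber that is a complex variety. This leaves the two kinds of lifts that deformation theory produces. A lift to $W_2(k)$ has no generic fiber at all, and need not extend further \cite{Vakil}. A formal lift has only a rigid analytic one.

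We settle both cases. Our main result, Theorem~\ref{t:main}, gives for every $p$ a smooth projective surface $X$ over $\F_p$ with the following property. If $Y$ is a smooth proper $k$-variety of any dimension with a dominant rational map to $X_k$, then
\begin{enumerate}
\item $Y$ does not lift to $W_2(k)$, and
\item $Y$ does not lift to a formal scheme over any finite extension of $W(k)$.
\end{enumerate}
Equivalently, in the versal deformation ring of $Y$, the element $p$ is nilpotent and lies in the square of the maximal ideal. It follows that every variety of dimension at least two has an alteration beyond which nothing lifts in either sense. Curves always lift, so the dimension is optimal.

The two statements have unrelated causes, and we prove them with two different surfaces. The surface $X_1$ used for (1) does lift formally to a ramified extension of $W(k)$, so ramification cannot be removed from a lift by passing to a dominating variety. The surface $X_2$ used for (2) has, for every $n$, an alteration that lifts to $\cO_K/p^n$ for some finite extension $K$ of $W(k)[1/p]$. The same holds for any smooth ample divisor in a threefold lifting to $W(k)$ (Theorem~\ref{t:approx}). Thus (2) cannot be detected modulo any fixed power of $p$.

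For (1), we put a connection on the total $p$-differentials and use it to show that, on a variety lifting to $W_2(k)$, two independent maps to curves of genus at least two cannot define the same foliation. We then arrange four maps to curves so that two of them define the same foliation on every dominating variety, after a Frobenius twist. The vanishing argument is that of \cite{DI} in degree one; for surfaces, bounds of this type on invertible subsheaves of $\Omega^1$ are known (see \cite{Langer,Kawakami}). Inseparable quotients of products of curves are a classical source of pathologies \cite{Ekedahl}, and the way in which Frobenius twists change the linear relations among differentials is studied for algebraic matroids in \cite{BDP}. The new point is that a suitable configuration survives every alteration.

For (2), the surface is a variant of the one in \cite{vDdB}. From there we take the use of a divisor in the cube of a curve, the encoding of supersingular endomorphisms in its class, and the requirement that it stay irreducible under products of covers. In place of lifting maps to curves, we show that the subspaces of $H^1_{\cris}$ which they define are rigid in the cohomology ring. The crystalline comparison theorem then leads to a quaternion algebra acting on a plane over $\Q_p$, which is impossible, as in Serre's argument against Weil cohomologies with $\Q_p$-coefficients. Recognizing fibrations by isotropic subspaces goes back to Catanese \cite{Catanese}, and recovering endomorphisms from a cohomology ring to Voisin \cite{Voisin}. Hu and Zhang \cite{HZ} recently used the latter idea to find a variety whose $\ell$-adic cohomology ring has no $\Q$-form; their result does not concern dominating varieties or formal lifts.

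\section{Total $p$-differentials and proportional forms}

\subsection{Conventions}

The prime $p=2$ is allowed throughout. We write $W=W(k)$ and $K_0=W[1/p]$. The letter $K$ denotes a finite extension of $K_0$, with ring of integers $\cO_K$. Varieties are integral. We say that $Y$ \emph{dominates} $X$ if there is a dominant rational map $Y\dashrightarrow X$. Lifts are always flat, and $Y$ \emph{lifts formally} if it is the special fiber of a flat $p$-adic formal scheme over some $\cO_K$.

We will use that a rational map from a smooth variety to a smooth projective curve of positive genus is a morphism, and that every proper variety has a smooth projective alteration \cite{dJ}.

\subsection{A connection}

Let $Y$ be a smooth variety with absolute Frobenius $F$, and let $\widetilde Y$ be a lift to $W_2(k)$. Write $\phi$ for the Frobenius of $W_2(k)$ and put $C_p(a,b)=(a^p+b^p-(a+b)^p)/p$. The sheaf $\Omega^{1,\tot}_{\widetilde Y}$ of \cite[Section~2]{DKRZ} is the $\cO_Y$-module generated by symbols $d^{\tot}a$, for local sections $a$ of $\cO_{\widetilde Y}$, with the relations
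\begin{align*}
d^{\tot}(a+b)&=d^{\tot}a+d^{\tot}b+C_p(a,b)\,d^{\tot}p,\\
d^{\tot}(ab)&=b^p\,d^{\tot}a+a^p\,d^{\tot}b,\\
d^{\tot}r&=\tfrac{\phi(r)-r^p}{p}\,d^{\tot}p\qquad (r\in W_2(k)).
\end{align*}
The maps $1\mapsto d^{\tot}p$ and $d^{\tot}a\mapsto F^*da$ give the fundamental exact sequence
\begin{equation}\label{e:fund}
0\longrightarrow\cO_Y\longrightarrow\Omega^{1,\tot}_{\widetilde Y}\longrightarrow F^*\Omega^1_Y\longrightarrow0.
\end{equation}
It is assumed in \cite{DKRZ} that $p>2$, but the proof of exactness, which splits the sequence locally by a lift of Frobenius, is the same for $p=2$.

The following connection is a version of the inverse Cartier transform of \cite{OV}.

\begin{lemma}\label{l:connection}
There is a connection $\nabla$ on $\Omega^{1,\tot}_{\widetilde Y}$ such that
\[\nabla(d^{\tot}a)=-a^{p-1}da\otimes d^{\tot}p.\]
\end{lemma}

\begin{proof}
We check that the formula respects the relations. It gives $\nabla(d^{\tot}r)=0$ for $r\in W_2(k)$, in particular for $r=p$, which handles the third relation. The first two follow from the identities
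\begin{align*}
dC_p(a,b)&=a^{p-1}da+b^{p-1}db-(a+b)^{p-1}d(a+b),\\
(ab)^{p-1}d(ab)&=b^pa^{p-1}da+a^pb^{p-1}db.\qedhere
\end{align*}
\end{proof}

For a line bundle $L$ on $Y$, tensor \eqref{e:fund} with $L^{-p}=F^*L^{-1}$. The connecting map is a twisted form of the arithmetic Gauss--Manin homomorphism of \cite{DKRZ}:
\[\mathrm{GM}\colon H^0(Y,F^*\Omega^1_Y\otimes L^{-p})\longrightarrow H^1(Y,L^{-p}).\]

\begin{lemma}\label{l:GM}
Suppose that $H^0(Y,\Omega^1_Y\otimes L^{-p})=0$. Then the additive maps
\begin{align*}
\mathrm{GM}\circ F^*&\colon H^0(Y,\Omega^1_Y\otimes L^{-1})\to H^1(Y,L^{-p}),\\
F^*&\colon H^1(Y,L^{-1})\to H^1(Y,L^{-p})
\end{align*}
are injective.
\end{lemma}

\begin{proof}
Suppose that $\mathrm{GM}(F^*\eta)=0$. Then $F^*\eta$ is the image of a global section $\sigma$ of $\Omega^{1,\tot}_{\widetilde Y}\otimes L^{-p}$. Give $L^{-p}$ its canonical connection. Locally, trivialize $L$ and write $\eta=\sum g_j\,dx_j$, where the $x_j$ are coordinates on $\widetilde Y$. Then $\sigma=c\,d^{\tot}p+\sum g_j^p\,d^{\tot}x_j$ for some function $c$, and
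\[\nabla\sigma=\Bigl(dc-\sum g_j^px_j^{p-1}dx_j\Bigr)\otimes d^{\tot}p.\]
So $\nabla\sigma$ is a global section of $\Omega^1_Y\otimes L^{-p}$, and therefore vanishes. The Cartier operator sends the form in parentheses to $-\eta$. Hence $\eta=0$.

For the second map, $d$ embeds $F_*\cO_Y/\cO_Y$ in $F_*\Omega^1_Y$. Thus $(F_*\cO_Y/\cO_Y)\otimes L^{-1}$ has no nonzero global sections, which gives the injectivity.
\end{proof}

\subsection{Proportional forms}

The next lemma does not require a lift.

\begin{lemma}\label{l:large}
Let $Y$ be a smooth proper variety and $L$ a line bundle on $Y$. Suppose that some linear system in $|L|$ has no fixed component and defines a rational map with image of dimension at least two. Then for $N\gg0$,
\[H^0(Y,\Omega^1_Y\otimes L^{-N})=0\quad\text{and}\quad H^1(Y,L^{-N})=0.\]
\end{lemma}

\begin{proof}
Since $h^0(L^N)$ tends to infinity, $L^N$ does not embed in $\Omega^1_Y$ for large $N$. This is the first statement.

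Choose a birational morphism $\rho\colon Y'\to Y$, with $Y'$ normal and projective, on which the base ideal becomes invertible, say $\cO(-E)$. Then $L'=\rho^*L(-E)$ is globally generated and defines a morphism with image of dimension at least two. There is an open set $U\subset Y$, with complement of codimension at least two, over which $\rho$ is an isomorphism and $E$ is empty. The restriction $H^1(Y,L^{-N})\to H^1(U,L^{-N})$ is injective, and it factors through $H^1(Y',L'^{-N})$. It is therefore enough to show that the last group vanishes for $N\gg0$.

We induct on $\dim Y'$. On a normal projective surface, $H^1$ of a sufficiently negative power of a nef and big line bundle vanishes \cite[Theorem~10]{Fujita}. Suppose that $\dim Y'>2$, and let $\omega^\bullet$ be the dualizing complex of $Y'$. By Fujita's vanishing theorem \cite[Theorem~1]{Fujita}, there is a very ample $A$ such that $\mathcal H^j(\omega^\bullet)\otimes A\otimes P$ has no higher cohomology, for all $j$ and all nef line bundles $P$. Since $Y'$ has depth at least two at closed points, $\mathcal H^{-1}(\omega^\bullet)=0$. Duality now gives $H^1(Y',L'^{-N}\otimes A^{-1})=0$ for all $N\ge0$. Hence $H^1(Y',L'^{-N})$ injects into $H^1(H,L'^{-N})$ for $H\in|A|$. A general $H$ is a normal variety \cite{Seidenberg} whose image under $|L'|$ has dimension at least two, and the induction hypothesis applies.
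\end{proof}

\begin{theorem}\label{t:CdF}
Let $Y$ be a smooth proper variety that lifts to $W_2(k)$. Let $\omega_0,\dots,\omega_r$ be nonzero global $1$-forms with $\omega_j=h_j\omega_0$ for some $h_j\in k(Y)$. Then $k(h_1,\dots,h_r)$ has transcendence degree at most one over $k$.
\end{theorem}

\begin{proof}
Write the divisor of zeros of $\omega_j$ as $D+D_j$, where the effective divisors $D_0,\dots,D_r$ have no common component. Then $D_j=D_0+\Div(h_j)$, so the $h_j$ span a linear system without fixed components in $|L|$, where $L=\cO_Y(D_0)$. Multiplication by $\omega_0$ embeds $L$ in $\Omega^1_Y$.

Suppose that the transcendence degree is at least two. By Lemma~\ref{l:large}, the groups $H^0(\Omega^1_Y\otimes L^{-p^e})$ and $H^1(L^{-p^e})$ vanish for large $e$. By Lemma~\ref{l:GM}, if both vanish for $e+1$, then both vanish for $e$. Thus $H^0(\Omega^1_Y\otimes L^{-1})=0$, a contradiction.
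\end{proof}

\begin{corollary}\label{c:two}
Let $C$ be a smooth projective curve of genus at least two, $Y$ a smooth proper variety, and $(f,f')\colon Y\to C\times C$ a surjective morphism. Suppose that $f^*\omega=f'^*\omega\neq0$ for some global $1$-form $\omega$ on $C$. Then $Y$ does not lift to $W_2(k)$.
\end{corollary}

\begin{proof}
Choose a global form $h\omega$ on $C$ with $h$ nonconstant. Apply Theorem~\ref{t:CdF} to $f^*\omega$, $f^*(h\omega)$ and $f'^*(h\omega)$, noting that $f^*h$ and $f'^*h$ are algebraically independent.
\end{proof}

\section{Lifts modulo $p^2$}

\subsection{Simultaneous resolution}

We recall Artin's theorem \cite{Artin} in the following form. Let $\mathcal V$ be a flat $\cO_K$-scheme of finite type whose special fiber $V$ is a normal surface with only rational double points. After a finite extension of $K$, the minimal resolution $V'\to V$ lifts to a morphism from a smooth formal $\cO_K$-scheme to the $p$-adic completion of $\mathcal V$. This is also the source of the ramified lifts in \cite{LS}. We will need it over truncated rings as well.

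\begin{lemma}\label{l:artin}
Let $Z$ be a normal projective surface with only rational double points. If $Z$ lifts to $\cO_K/p^n$, then its minimal resolution lifts to $\cO_{K'}/p^n$ for some finite extension $K'$ of $K$.
\end{lemma}

\begin{proof}
Each singular point has an affine neighborhood in the lift that contains no other singular point and is a complete intersection in an affine space over $\cO_K/p^n$. Lifting the equations gives a flat $\cO_K$-scheme. Apply Artin's theorem to it and reduce modulo $p^n$. The resulting morphism is an isomorphism away from the singular point, because this is so on special fibers and both sides are flat. We may use the same $K'$ for all singular points, and glue these local resolutions to the smooth locus.
\end{proof}

\subsection{The first surface}

The following choices are made over $\overline{\F}_p$, and we then extend scalars to $k$. Let $E$ be an ordinary elliptic curve. Put $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$. Let $\pi\colon C\to E$ be the cyclic cover of degree $\ell$ branched along a reduced divisor $\Sigma\in|\cO_E(\ell\cdot0)|$. The genus of $C$ is at least two. Consider the four smooth homomorphisms $E\times E\to E$ given by
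\[\lambda_1=x,\qquad\lambda_2=y,\qquad\lambda_3=x+y,\qquad\lambda_4=x+py.\]
Choose general points $e_1,\dots,e_4\in E$, so that no three of the smooth curves $D_i=\{\lambda_i+e_i\in\Sigma\}$ meet. Define
\[Z_1=\{(z,c_1,\dots,c_4)\in (E\times E)\times C^4:\ \lambda_i(z)+e_i=\pi(c_i)\text{ for all }i\}.\]

\begin{proposition}\label{p:X1}
The scheme $Z_1$ is a normal projective surface with only rational double points. Its minimal resolution $X_1$ lifts formally.
\end{proposition}

\begin{proof}
The map $Z_1\to E\times E$ is a $(\Z/\ell)^4$-cover, locally obtained by adjoining $\ell$th roots of equations of the $D_i$. For $i<j$, the isogeny $(\lambda_i,\lambda_j)$ is \'etale unless $(i,j)=(1,4)$. So $Z_1$ is smooth except over $D_1\cap D_4$.

Since $E$ is ordinary, multiplication by $p$ on its formal group is a unit times $v^p$. At a point of $D_1\cap D_4$ there are thus formal coordinates $u,v$ in which $D_1$ is $u=0$ and $D_4$ is $u=\varepsilon v^p$, with $\varepsilon$ a unit in $k[[v]]$. The cover is $s^\ell=u$, $t^\ell=u-\varepsilon v^p$, and after rescaling $s$ and $t$ it becomes
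\[s^\ell-t^\ell=v^p.\]
This is an $A_{p-1}$ singularity for odd $p$ and a $D_4$ singularity for $p=2$. In particular $Z_1$ is normal. It is connected because the inertia groups along the $D_i$ generate $(\Z/\ell)^4$.

The curve $E$, the cover $\pi$ and the points $e_i$ lift to $W$. The same equations then define a flat projective lift of $Z_1$ to $W$, and Artin's theorem applies.
\end{proof}

\begin{theorem}\label{t:W2}
No smooth proper variety dominating $X_1$ lifts to $W_2(k)$.
\end{theorem}

\begin{proof}
Let $Y$ be such a variety, so that $k(E\times E)\subset k(X_1)\subset k(Y)$, and suppose that it lifts. Since $\bigcap_mk(Y)^{p^m}=k$, there is a largest $m$ with $k(E\times E)\subset k(Y)^{p^m}$. The extension $k(X_1)/k(E\times E)$ is finite and separable, so
\[k(X_1)=k(E\times E)\cdot k(X_1)^{p^m}\subset k(Y)^{p^m}.\]
As a $k$-algebra, $k(Y)^{p^m}$ is the function field of the Frobenius twist $Y^{(p^m)}$. This twist is smooth and proper, and it lifts to $W_2(k)$ by base change along $\phi^m$. Replacing $Y$ by it, we may assume that $m=0$.

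Let $\omega$ be a nonzero invariant form on $E$, and let $\alpha$ and $\beta$ be the pullbacks of $x^*\omega$ and $y^*\omega$ to $Y$. As $m=0$, some element of $k(E\times E)$ has nonzero differential on $Y$. Therefore $\alpha$ and $\beta$ are not both zero. The coordinates $c_i$ define morphisms $f_i\colon Y\to C$, and the pullbacks of $\pi^*\omega$ along $f_1,f_2,f_3,f_4$ are
\[\alpha,\qquad\beta,\qquad\alpha+\beta,\qquad\alpha.\]
Each pair $(f_i,f_j)$ with $i\ne j$ is surjective onto $C\times C$, because $(\lambda_i,\lambda_j)$ is an isogeny. If $\alpha\neq0$, then Corollary~\ref{c:two} applies to $(f_1,f_4)$. If $\alpha=0$, it applies to $(f_2,f_3)$. In both cases we have a contradiction.
\end{proof}

\section{Formal lifts}

\subsection{$\Q_p$-forms}

For a smooth proper variety $Y$, write $H^*(Y)$ for $H^*_{\cris}(Y/W)[1/p]$, with its Frobenius $\varphi$. We use the standard properties of this Weil cohomology theory. In particular, a surjective morphism of smooth proper varieties induces an injection on cohomology \cite[Proposition~1.2.4]{Kleiman}, and the Albanese map identifies $H^1(\Alb Y)$ with $H^1(Y)$ \cite[II.3.11]{Illusie}.

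Let $\mathbf B$ be the fraction field of Fontaine's ring $B_{\cris}$. It contains $K_0$, and it has an endomorphism $\varphi$ extending the Frobenius of $K_0$. For every finite $K/K_0$, the map $K\otimes_{K_0}B_{\cris}\to B_{\mathrm{dR}}$ is injective \cite[Section~4]{Fontaine}. Thus $K\otimes_{K_0}\mathbf B$ is a domain, and $K_0$ is algebraically closed in $\mathbf B$. Since $K_0^{\varphi=1}=\Q_p$, we obtain:
\begin{equation}\label{e:closed}
\text{if $b\in\mathbf B$ is algebraic over $\Q_p$ and $\varphi(b)=b$, then $b\in\Q_p$.}
\end{equation}

\begin{definition}
A \emph{$\Q_p$-form} of $H^*(Y)$ is a graded $\Q_p$-subalgebra $H_0\subset H^*(Y)\otimes_{K_0}\mathbf B$, fixed pointwise by $\varphi\otimes\varphi$, such that $H_0\otimes_{\Q_p}\mathbf B\to H^*(Y)\otimes_{K_0}\mathbf B$ is an isomorphism.
\end{definition}

\begin{proposition}\label{p:form}
If a smooth proper variety $Y$ lifts formally, then $H^*(Y)$ has a $\Q_p$-form.
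\end{proposition}

\begin{proof}
A formal lift $\mathfrak Y$ over $\cO_K$ is smooth and proper. Bhatt, Morrow and Scholze \cite[Theorem~1.1 and Section~14]{BMS} construct a Frobenius-equivariant isomorphism
\[H^*_{\text{\'et}}(\mathfrak Y_{\widehat{\overline K}},\Q_p)\otimes_{\Q_p}B_{\cris}\cong H^*(Y)\otimes_{K_0}B_{\cris},\]
where $\mathfrak Y_{\widehat{\overline K}}$ is the geometric rigid generic fiber and $\varphi$ acts trivially on its cohomology. The isomorphism is a composite of multiplicative comparison maps, so it respects cup products. Take $H_0$ to be the \'etale cohomology.
\end{proof}

\subsection{Fibrations}

In this subsection, $Y$ is smooth and proper of dimension $d\ge2$, and $f\colon Y\to C$ is a morphism to a smooth projective curve of genus $g\ge2$ with $f_*\cO_Y=\cO_C$. Put $V=f^*H^1(C)$, and let $e\in H^2(Y)$ be the pullback of the class of a point. For $v,w\in V$ we have $vw=\langle v,w\rangle e$, where $\langle\ ,\ \rangle$ is a nondegenerate alternating form.

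\begin{lemma}\label{l:ann}
We have $V=\{x\in H^1(Y): ex=0\}$.
\end{lemma}

\begin{proof}
Clearly $eV=0$. For the converse, put $A=\Alb Y$, and identify $H^1(Y)$ with $H^1(A)$. Choose a smooth projective alteration $\rho\colon Y'\to Y$, a very ample class $h$ on $Y'$, and a point $c\in C$. Cutting the divisor $(f\rho)^*(c)$ by $d-2$ general hyperplanes gives an effective $1$-cycle $\sum m_jZ_j$. Let $\widetilde Z_j$ be the normalization of $Z_j$. The maps $\widetilde Z_j\to A$ induce a homomorphism $u\colon\prod_j\Jac(\widetilde Z_j)\to A$. Call its image $A'$.

For $x,x'\in H^1(A)$, we have
\[\int_{Y'}\rho^*(e\,x\,x')\,h^{d-2}=\sum_jm_j\int_{\widetilde Z_j}x\,x'.\]
This pairing is the one attached to $u\theta u^\vee\colon A^\vee\to A$, where $\theta$ is $m_j$ times the principal polarization on the $j$th factor. A polarization restricts to a polarization on the image of $u^\vee$, so $u\theta u^\vee$ also has image $A'$. The kernel of the pairing is therefore $H^1(A/A')$. In particular, $ex=0$ implies $x\in H^1(A/A')$.

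The morphism $Y'\to A/A'$ contracts every $Z_j$. A morphism that contracts a complete intersection curve of ample divisors in a projective variety is constant on that variety. Hence every component of $(f\rho)^{-1}(c)$ is contracted, and so $Y\to A/A'$ contracts the connected fiber $f^{-1}(c)$. By the rigidity lemma, it factors through $f$. Thus $H^1(A/A')\subset V$.
\end{proof}

\begin{proposition}\label{p:rigid}
If $H_0$ is a $\Q_p$-form of $H^*(Y)$, then $V\otimes\mathbf B$ is spanned by elements of $H_0^1$.
\end{proposition}

\begin{proof}
For a graded-commutative algebra $H$ over a field, let $\mathcal S(H)$ be the closed subscheme of the Grassmannian of $2g$-planes $U\subset H^1$ on which the map $\bigwedge^2U\to H^2$ has rank at most one. Its formation commutes with field extension.

We claim that the tangent space to $\mathcal S(H^*(Y))$ at $V$ is zero. Represent a tangent vector by a linear map $\delta\colon V\to H^1(Y)$, defined modulo maps to $V$. The rank at $V$ is exactly one, so the first-order condition says that
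\[\delta(v)\,w+v\,\delta(w)\in K_0e\qquad\text{whenever }\langle v,w\rangle=0.\]
Let $v\neq0$. As $\dim V\ge4$, there is $w\in V$ independent of $v$ with $\langle v,w\rangle=0$. Choose $v'\in V$ with $\langle v,v'\rangle=0$ and $\langle w,v'\rangle=1$. Multiplying the displayed relation by $v'$ gives $\delta(v)\,e=0$. By Lemma~\ref{l:ann}, $\delta(v)\in V$, which proves the claim.

It follows that $V\otimes\mathbf B$ is an isolated point of $\mathcal S(H_0)\times_{\Q_p}\mathbf B$. Take its Pl\"ucker coordinates in a basis of $H_0^1$, normalized so that one of them is $1$. They are algebraic over $\Q_p$ because the point is isolated. They are fixed by $\varphi$ because $\varphi(V)=V$. By \eqref{e:closed}, they lie in $\Q_p$.
\end{proof}

\subsection{The second surface}

Again we make our choices over $\overline{\F}_p$. Let $E$ now be a supersingular elliptic curve and $D=\End(E)\otimes\Q$. Then $D\otimes\Q_p$ is a division algebra of dimension four. Let $C$ be a smooth ample curve in $E\times E$, and let $J$ be its Jacobian. Then $E\times E$ is an isogeny factor of $J$, and $C$ has genus at least two. We write $\dagger$ for duality of homomorphisms with respect to the principal polarizations of $E$ and $J$.

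There are nonzero homomorphisms $\psi_1,\psi_2\colon E\to J$ with $\psi_1^\dagger\psi_2=0$, by Gram--Schmidt orthogonalization. Each $n_a=\psi_a^\dagger\psi_a$ is a positive integer. The element $\epsilon=\psi_1\psi_1^\dagger/n_1$ of $\End(J)\otimes\Q$ is an idempotent, and it acts on $H^1(C)$ with rank two. The subalgebra $\psi_1D\psi_1^\dagger$ is isomorphic to $D$ and has unit $\epsilon$.

\begin{lemma}\label{l:beta}
There is $\gamma\in\End(J)$ such that the non-unital $\Q$-algebra generated by $\gamma$ and $\gamma^\dagger$ contains $\psi_1D\psi_1^\dagger$.
\end{lemma}

\begin{proof}
Choose $i,j\in\End(E)$ of trace zero that generate $D$. Put
\[T=\psi_1i\psi_1^\dagger+\psi_2j\psi_2^\dagger+\psi_1\psi_2^\dagger-\psi_2\psi_1^\dagger,\qquad\gamma=n_1\epsilon+T.\]
Since $T^\dagger=-T$, the algebra contains $\epsilon$ and $T$. It therefore contains
\[\epsilon T\epsilon=\psi_1i\psi_1^\dagger,\qquad\epsilon T-\epsilon T\epsilon=\psi_1\psi_2^\dagger,\qquad\epsilon T\epsilon-T\epsilon=\psi_2\psi_1^\dagger,\]
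and also $(\psi_1\psi_2^\dagger)T(\psi_2\psi_1^\dagger)=n_2^2\,\psi_1j\psi_1^\dagger$.
\end{proof}

Let $\Gamma$ be a divisor on $C\times C$ inducing $\gamma$, let $\Delta$ be the diagonal, and fix $c\in C$. For large $N$, the divisor
\[\Theta=\pr_{12}^*\Delta+\pr_{13}^*\Delta+\pr_{23}^*\Gamma+N\sum_i\pr_i^*(c)\]
on $C^3$ is ample. Choose $m_0$ with $m_0\Theta$ very ample, and let $X_2$ be a general member of $|5m_0\Theta|$. It is a smooth connected surface. Sections of $5m_0\Theta$ surject onto every subscheme of length at most six, so $X_2$ has two further properties.
\begin{enumerate}
\item[(a)] It contains no fiber of a projection $C^3\to C^2$. These fibers depend on two parameters, and containing one imposes at least three conditions.
\item[(b)] Each fiber of each projection $X_2\to C$ has at most one singular point. Two points in a fiber of $C^3\to C$ depend on five parameters, and being singular at both imposes six conditions.
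\end{enumerate}
These properties persist over $k$. The next lemma says that $X_2$ is stably irreducible in the sense of \cite{vDdB}.

\begin{lemma}\label{l:irred}
Let $g_i\colon C_i\to C$, for $i=1,2,3$, be finite morphisms of smooth projective curves, and let $g=g_1\times g_2\times g_3$. Then $g^{-1}(X_2)$ is irreducible.
\end{lemma}

\begin{proof}
Purely inseparable maps are universal homeomorphisms, so we may assume that the $g_i$ are separable. The scheme $X'=g^{-1}(X_2)$ is an ample divisor in a smooth threefold, so it is connected and Cohen--Macaulay. It suffices to show that its singular locus is finite, for then it is normal.

Let $y=(y_1,y_2,y_3)\in X'$. If no $g_i$ is ramified at $y_i$, then $X'$ is smooth at $y$. By (a), there are only finitely many $y$ at which two or more are ramified. Suppose that exactly one, say $g_1$, is ramified. The fiber of $X'\to C_1$ through $y$ is \'etale at $y$ over the fiber of $X_2\to C$ above $g_1(y_1)$. By (b), it is smooth at $y$ with finitely many exceptions. Where this Cartier divisor is smooth, so is $X'$.
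\end{proof}

\begin{theorem}\label{t:formal}
If $Y$ is a smooth proper variety dominating $X_2$, then $H^*(Y)$ has no $\Q_p$-form. In particular, $Y$ does not lift formally.
\end{theorem}

\begin{proof}
The three rational maps from $Y$ to $C$ are surjective morphisms. Let their Stein factorizations be
\[Y\xrightarrow{f_i}C_i\xrightarrow{g_i}C.\]
Put $P=C_1\times C_2\times C_3$, with the maps $f\colon Y\to P$ and $g\colon P\to C^3$, and let $\xi=g^*[X_2]\in H^2(P)$. By Lemma~\ref{l:irred}, the surface $X'=f(Y)$ is all of $g^{-1}(X_2)$. So $\xi$ is a positive multiple of $[X']$.

We first show that
\begin{equation}\label{e:kernel}
\ker\bigl(f^*\colon H^4(P)\to H^4(Y)\bigr)=\{x\in H^4(P): x\xi=0\}.
\end{equation}
Choose a smooth projective alteration $S\to X'$, and a smooth projective variety that surjects onto both $Y$ and $S$ compatibly over $X'$. By injectivity of pullbacks, $x$ vanishes on $Y$ if and only if it vanishes on $S$. As $S$ is a surface, this means that $x\cdot[X']=0$.

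Suppose now that $H_0$ is a $\Q_p$-form of $H^*(Y)$. Identify $H^*(C_i)$ with its image in $H^*(Y)$, and let $e_i\in H^2(C_i)$ be the class of a point. By Proposition~\ref{p:rigid}, the space $H^1(C_i)\otimes\mathbf B$ has a $\Q_p$-structure $V_i\subset H_0^1$. Hence
\[R_i=\Q_p\oplus V_i\oplus V_i\cdot V_i\]
is a $\Q_p$-structure on the algebra $H^*(C_i)\otimes\mathbf B$, and $R=R_1\otimes R_2\otimes R_3$ is one on $H^*(P)\otimes\mathbf B$. Since $f^*R\subset H_0$, the subspace \eqref{e:kernel} is defined over $\Q_p$. By Poincar\'e duality on $P$, so is the line spanned by $\xi$. Choose $\lambda\in\mathbf B^\times$ with $\lambda\xi\in R^2$.

Write the K\"unneth decomposition as
\[\xi=\sum_ia_ie_i+\sum_{i<j}\xi_{ij},\qquad\xi_{ij}\in H^1(C_i)\otimes H^1(C_j).\]
The $a_i$ are positive integers because $\xi$ is ample. Thus $\lambda e_i$ spans $R_i^2$ for every $i$, which means that the Poincar\'e pairing on $V_i$ takes values in $\Q_p\lambda$. On the other hand, $\xi_{ij}\in\lambda^{-1}(V_i\otimes V_j)$. For $i\neq j$, let
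\[b_{ij}\colon H^1(C_j)\to H^1(C_i)\]
be the correspondence obtained by contracting $\xi_{ij}$, or its transpose, with the Poincar\'e pairing on $C_j$. The factors of $\lambda$ cancel, and we conclude that $b_{ij}(V_j)\subset V_i$.

By the choice of $\Theta$, the map $b_{ij}$ is a nonzero rational multiple of $g_i^*c_{ij}g_{j*}$. Here $c_{ij}$ is the identity of $H^1(C)$ if $1\in\{i,j\}$, while $c_{23}$ and $c_{32}$ are $\gamma^*$ and $(\gamma^\dagger)^*$ in some order. Since $g_{j*}g_j^*=\deg g_j$, the formula
\[\iota(t)=(\deg g_1)^{-1}g_1^*\,t^*g_{1*}\]
defines a non-unital anti-homomorphism from $\End(J)\otimes\Q$ to $\End H^1(C_1)$ that preserves ranks. The two composites $b_{12}b_{23}b_{31}$ and $b_{13}b_{32}b_{21}$ are nonzero rational multiples of $\iota(\gamma)$ and $\iota(\gamma^\dagger)$, in some order. So these two operators preserve $V_1$. By Lemma~\ref{l:beta}, all of $\iota(\psi_1D\psi_1^\dagger)$ preserves $V_1$.

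Therefore $\iota(\epsilon)V_1$ is a module over the four-dimensional division algebra $(D\otimes\Q_p)^{\mathrm{op}}$. But its dimension over $\Q_p$ is two. This contradiction proves the first statement, and the second follows from Proposition~\ref{p:form}.
\end{proof}

\section{Lifts of finite order}

We now show that the obstruction of Theorem~\ref{t:formal} can be pushed to arbitrarily high order. The construction is an arithmetic form of the degeneration of hypersurfaces to inseparable cyclic covers, due to Mori and used by Koll\'ar \cite{Kollar}. It applies to $X_2$ and to the surfaces of \cite{vDdB}, since the cube of a curve lifts to $W$.

\begin{theorem}\label{t:approx}
Let $M$ be a smooth projective threefold that lifts to a formal scheme over $W$, and let $X\subset M$ be a smooth ample divisor. For every $n$ there is a purely inseparable alteration $Y\to X$, with $Y$ a smooth projective surface, such that $Y$ lifts to $\cO_K/p^n$ for some $K$.
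\end{theorem}

\begin{proof}
Put $L=\cO_M(X)$ and $\cO=W[\varpi]$, where $\varpi^2=p$. Choose $q=p^m$ with $m\ge2n$ so large that $H^1(M,L^q)=0$ and the sections of $L^q$ generate $2$-jets on $X$. We will use that, in any $\cO$-algebra,
\begin{equation}\label{e:teich}
a\equiv b\bmod\varpi\quad\Longrightarrow\quad a^q\equiv b^q\bmod p^n.
\end{equation}

Cover the formal lift of $M$ by small affine opens. On them choose functions $s_i$ lifting local equations of $X$, and on the overlaps choose units $u_{ij}$ with $s_i\equiv u_{ij}s_j\bmod p$. Let $\mathfrak M$ be the base change of the lift to $\cO$, with its induced charts $\Spf A_i$. The ring $A_i[s_i/\varpi]$ depends only on the ideal $(\varpi,s_i)$ of $X$. The $p$-adic completions of these rings therefore glue to a flat formal scheme $\mathfrak N$ over $\mathfrak M$. Put $w_i=s_i/\varpi$. Since $\varpi,s_i$ is a regular sequence,
\[A_i[s_i/\varpi]=A_i[w_i]/(\varpi w_i-s_i).\]
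Moreover $w_i\equiv u_{ij}w_j\bmod\varpi$. So the special fiber of $\mathfrak N$ is the total space of $L|_X$, and $w=(w_i)$ is the tautological section.

By \eqref{e:teich}, the $u_{ij}^q$ form a cocycle modulo $p^n$. They define a line bundle $\mathcal L$ on $\mathfrak M/p^n$ lifting $L^q$. Again by \eqref{e:teich}, the $w_i^q$ glue to a section $w^q$ of $\mathcal L$ over $\mathfrak N/p^n$. Let $g\in H^0(M,L^q)$ be general. It lifts to a section $\widetilde g$ of $\mathcal L$, because $H^1(M,L^q)=0$. The zero scheme of $w^q-\widetilde g$ in $\mathfrak N/p^n$ is flat over $\cO/p^n$, since its reduction is a Cartier divisor. That reduction is the purely inseparable cover
\[Z=\{w^q=g\}\longrightarrow X.\]

The surface $Z$ is singular exactly over the critical points of $g|_X$. Vanishing of $dg$ at a given point imposes two conditions on $g$, and degeneracy of the Hessian imposes one more, also when $p=2$. Hence a general $g$ has finitely many critical points, all nondegenerate. At such a point $g=c^q+xy$ in suitable formal coordinates, with $c\in k$, and $Z$ has the $A_{q-1}$ singularity $(w-c)^q=xy$. By Lemma~\ref{l:artin}, the minimal resolution $Y$ of $Z$ lifts to some $\cO_K/p^n$.
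\end{proof}

\section{Deformation rings}

For a smooth proper $k$-variety $Y$, let $(R_Y,\mathfrak m)$ be the hull of its deformation functor on Artinian local $W$-algebras. It is a quotient of a power series ring over $W$.

\begin{theorem}\label{t:main}
For every prime $p$, there is a smooth, projective, geometrically connected surface $X$ over $\F_p$ with the following property. Let $k$ be any algebraically closed field of characteristic $p$, and let $Y$ be a smooth proper $k$-variety dominating $X_k$. Then $Y$ does not lift to $W_2(k)$, and $Y$ does not lift formally. Equivalently, $p\in\mathfrak m^2$ and $p$ is nilpotent in $R_Y$.
\end{theorem}

\begin{proof}
The surfaces $X_1$ and $X_2$ have models over a finite field $\F_{p^r}$. Let $M$ be the Weil restriction of $X_1\times X_2$ to $\F_p$. It is smooth, projective and geometrically connected of dimension $4r$, and over $\overline{\F}_p$ it has $X_1$ and $X_2$ as direct factors. A smooth projective variety over a finite field has smooth hypersurface sections of all large degrees \cite{Poonen}. We may thus choose a smooth surface $X\subset M$ cut out successively by $4r-2$ ample divisors. It is geometrically connected. The fibers of the projections to $X_1$ and $X_2$ have dimension $4r-2$, so $X$ meets all of them. Hence $X_k$ dominates both $X_1$ and $X_2$, and Theorems~\ref{t:W2} and~\ref{t:formal} apply.

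For the last sentence, $Y$ lifts to $W_2(k)$ if and only if there is a local $W$-algebra map $R_Y\to W_2(k)$, and such a map exists if and only if $p\notin\mathfrak m^2$. Likewise, $Y$ lifts formally if and only if there is a local $W$-algebra map $R_Y\to\cO_K$ for some $K$. Such a map exists if and only if $R_Y[1/p]\neq0$, because the residue fields at maximal ideals of $R_Y[1/p]$ are finite over $K_0$.
\end{proof}

An algebraic lift over a discrete valuation ring of characteristic zero with residue field $k$ gives a formal lift by completion. So Theorem~\ref{t:main} recovers the existence theorem of \cite{vDdB}.

\begin{corollary}
Every proper $k$-variety $Z$ of dimension at least two has a smooth projective alteration $Z'$ such that no smooth proper variety dominating $Z'$ lifts to $W_2(k)$ or lifts formally.
\end{corollary}

\begin{proof}
Let $d=\dim Z$. Both $k(Z)$ and $k(X)(t_3,\dots,t_d)$ are finite extensions of a rational function field in $d$ variables. Normalize $Z$ in a compositum of the two, and let $Z'$ be a smooth projective alteration of the result. Then $Z'$ dominates $X_k$.
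\end{proof}

\begin{remark}
The fourfold $X_1\times X_2$ also has the property in Theorem~\ref{t:main}. By Proposition~\ref{p:X1} and Theorem~\ref{t:approx}, for every $n$ it has a smooth projective alteration $Y$ that lifts to some $\cO_K/p^n$, so that $p^{n-1}\neq0$ in $R_Y$. For this variety, then, the order of nilpotence of $p$ cannot be bounded independently of $Y$. We do not know whether there is some other variety for which $p=0$ in $R_Y$ for every smooth proper $Y$ dominating it.
\end{remark}

\end{document}
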